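\documentclass[oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\symG}{\mathfrak{S}_{\bG}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\rC}{\widehat{C}_\ast}
\newcommand{\FZ}{\mathrm{Forests}_Z}
\newcommand{\SAut}{\Sigma\mathrm{Aut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FR}{FR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\out}{out}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
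\numberwithin{equation}{section}

\title[Cut vertices and $H_\ast(\Aut(G_1\ast\dots\ast G_n),R)$]{Cut vertices and the integral homology of the automorphism group of a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Griffin's calculation of the integral (co)homology of the symmetric automorphism group of a free product, including the asphericity of his moduli space of cactus products. The moduli space is described by equations, and its universal cover is contracted with the help of a cut vertex in a Whitehead graph. We use neither peak reduction, nor a presentation of the automorphism group, nor the contractibility of any version of Outer space.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the homology of the group $\SAut(G)$ of symmetric automorphisms of a free product $G=G_1\ast\dots\ast G_n$. The factors $\bG=(G_1,\dots,G_n)$ are arbitrary non-trivial groups. Three subgroups generate $\SAut(G)$.
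\begin{itemize}
\item The \emph{Fouxe-Rabinovitch group} $\FR(G)$ is generated by the \emph{partial conjugations}. Each of these conjugates one factor by an element of another and fixes all factors but the first.
\item The group $\bAut(\bG)=\prod_i\Aut(G_i)$ acts on the factors separately.
\item The group $\symG$ permutes isomorphic factors, which we identify once and for all.
\end{itemize}

For $G_i=\ZZ$ the cohomology ring of $\FR(G)$ was found by Jensen, McCammond and Meier~\cite{JMM}. Griffin~\cite{Griffin} treated arbitrary factors by means of a moduli space $\M\bY$ of `cactus products' of pointed spaces $\bY=(Y_1,\dots,Y_n)$. We reprove all three of his main theorems.

\begin{mainthm}\label{thm_A}
If $Y_1,\dots,Y_n$ are connected aspherical pointed CW~complexes, then $\M\bY$ is aspherical. When the groups $G_i=\pi_1Y_i$ are non-trivial, its fundamental group is $\FR(G)$.
\end{mainthm}

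\begin{mainthm}\label{thm_B}
For any commutative ring $R$ there are isomorphisms of graded modules
\[
H_\ast(\FR(G),R)\cong H_\ast(G^{n-1},R),\qquad H^\ast(\FR(G),R)\cong H^\ast(G^{n-1},R).
\]
\end{mainthm}

For a rooted forest $f$ on $[n]=\{1,\dots,n\}$ let $\out(i)$ be the number of children of $i$, let $\Aut(f)$ be the stabiliser of $f$ in $\symG$, and put
\[
\rC(f)=\bigotimes_{i\in[n]}\rC(BG_i,R)^{\otimes\out(i)}.
\]
Here $BG_i$ is the nerve of $G_i$ and $\rC$ denotes reduced chains. Let $\FZ$ be a set of representatives for the $\symG$-orbits of forests with at least one edge. These orbits are the forests coloured by the set $Z$ of isomorphism types of factors.

\begin{mainthm}\label{thm_C}
There is an isomorphism
\[
H_\ast(\SAut(G),R)\cong H_\ast(\bAut(\bG)\rtimes\symG,R)\oplus\!\!\bigoplus_{f\in\FZ}\!\!H_\ast\bigl(\bAut(\bG)\rtimes\Aut(f),\rC(f)\bigr),
\]
and likewise in cohomology with the dual complexes $\Hom_R(\rC(f),R)$ as coefficients. If no factor is freely decomposable or infinite cyclic, then $\SAut(G)=\Aut(G)$.
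\end{mainthm}

The difficult statement is Theorem~\ref{thm_A}. Its proof in~\cite{Griffin} identifies the fundamental group using Gilbert's presentation~\cite{Gilbert}, and obtains asphericity from the contractibility of McCullough-Miller space~\cite{MM} in the based form of~\cite{CGJ}. As explained in~\cite{CDG}, both inputs rest on the peak reduction theorem of Collins and Zieschang~\cite{CZ}. Guirardel and Levitt~\cite{GL} gave another proof of contractibility, by continuously folding metric trees.

We replace these inputs by one direct argument. Its outline is that of Culler and Vogtmann~\cite{CV}, which is also followed in~\cite{MM,Vogtmann}: order the automorphisms by a norm and contract the descending links, working from the innermost obstruction outwards. The saving comes from the choice of the point to which a link is contracted. In~\cite{Vogtmann}, for example, it is a move which reduces the norm as much as possible, and a lemma of peak reduction type is needed to compare it with the other moves. We use instead the move supplied by a cut vertex of a Whitehead graph. Any other move can be made compatible with this one by discarding what it does on the far side of the cut, and discarding strictly lowers the norm. So there are no competing moves to compare, and an integer-valued norm suffices.

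The cut vertex lemma for free groups is due to Whitehead~\cite{Whitehead}, and there are versions for free products in~\cite{GH,Lyman}. We prove the version that we need. As in the proof of Heusener and Weidmann~\cite{HW}, the graph is shown to lie inside the graph obtained one step before the end of a sequence of folds. The use of dominated vertices to contract complexes of this kind appears in~\cite{HOP}.

Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_moduli} gives the equations for $\M\bY$, which take the place of Griffin's theory of diagonal complexes. Section~\ref{sec_cuts} concerns the norm and the cut vertex. Theorem~\ref{thm_A} is proved in Section~\ref{sec_aspherical}, and Theorems~\ref{thm_B} and~\ref{thm_C} in Section~\ref{sec_homology}. The only results quoted are textbook facts on free products and algebraic topology, together with the Pr\"ufer code.

\section{Preliminaries}\label{sec_prelim}

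\subsection{A semidirect product}
Let $\Sigma$ be the group of automorphisms of $G$ which permute the conjugacy classes of the factors. It contains $Q=\bAut(\bG)\rtimes\symG$. Let $\pi=(\pi_i)\colon G\to\prod_iG_i$ be the projection. If $\varphi\in\Sigma$ then $\pi\varphi$ carries the factors of $G$ isomorphically onto those of $\prod_iG_i$, so $\pi\varphi=\pi q$ for a unique $q\in Q$. Hence
\begin{equation}\label{eq_semidirect}
\Sigma=\Gamma\rtimes Q,\qquad\text{where }\Gamma=\{\varphi\in\Sigma\mid\pi\varphi=\pi\}.
\end{equation}
Clearly $\FR(G)\leq\Gamma$. Lemma~\ref{lem_cut} will show that $\Gamma=\FR(G)$, and therefore that $\Sigma=\SAut(G)$.

By the Kurosh subgroup theorem~\cite[I.5.5]{Serre}, a subgroup of $G$ which is neither freely decomposable nor infinite cyclic is conjugate into a factor. If all factors are of this kind, their conjugates are the maximal such subgroups, and so $\Sigma=\Aut(G)$.

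\subsection{The Bass-Serre tree}
Put $I=\{0,1,\dots,n\}$ and $G_0=\{1\}$. Let $T$ be the $G$-tree whose vertices are the elements $g\in G$ and the cosets $gG_a$ for $a\in I$, with an edge joining $g$ to $gG_a$. We say that $gG_a$ has \emph{type} $a$, and we write $o$ for the vertex $G_0$. Edge stabilisers are trivial.

For $\varphi\in\Gamma$ write $\varphi(G_a)=w_aG_aw_a^{-1}$, with $w_0=1$. The vertices
\[
v_a=w_aG_a\qquad(a\in I)
\]
depend only on $\varphi$. Indeed $v_0=o$, and for $a\neq0$ the vertex $v_a$ is the only one fixed by $\varphi(G_a)$.

\section{Equations for the moduli space}\label{sec_moduli}

\subsection{Rows and cacti}
Let $\bY=(Y_1,\dots,Y_n)$ be pointed sets.

\begin{definition}
A \emph{row at} $i\in[n]$ is a function $r\colon I-\{i\}\to Y_i$ with $r(0)=\ast$. A row $r$ at $i$ and a row $s$ at $j$ are \emph{compatible} if $i=j$, or if for every $k\in I-\{i,j\}$
\begin{equation}\label{eq_compatible}
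r(k)=r(j)\quad\text{or}\quad s(k)=s(i).
\end{equation}
A \emph{cactus} is a tuple $y=(y_1,\dots,y_n)$ of pairwise compatible rows, with $y_i$ at $i$. The set of cacti is denoted $\M\bY\subseteq\prod_iY_i^{n-1}$.
\end{definition}

One should picture the $Y_i$ glued together in a tree-like pattern, with $y_i(k)$ the point at which one leaves $Y_i$ on the way to $Y_k$. Condition~\eqref{eq_compatible} is a form of the non-crossing condition on partitions in~\cite{MM}.

A rooted forest $f$ on $[n]$ becomes a tree on $I$ when its roots are joined to $0$. Write $p(j)$ for the parent of $j$ in this tree. A \emph{labelling} $x$ of $f$ consists of a point $x_j\in Y_{p(j)}$ for each $j$ with $p(j)\neq0$. It determines a tuple of rows $y=\iota_f(x)$ by
\[
y_i(k)=\begin{cases}x_j&\text{if $k$ equals or descends from a child $j$ of $i$,}\\ \ast&\text{if $k$ does not descend from $i$.}\end{cases}
\]
This is a cactus: $y_i(k)\neq y_i(j)$ only if $i$ separates $k$ from $j$ in the tree, and then $j$ does not separate $k$ from $i$. Call $x$ \emph{reduced} if no label is a basepoint. The following normal form corresponds to the irreducible trees of~\cite{DG}.

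\begin{lemma}\label{lem_normal}
Each cactus is $\iota_f(x)$ for exactly one forest $f$ and reduced labelling $x$.
\end{lemma}
\begin{proof}
Given $y$, write $i\prec j$ when $y_i(j)\neq\ast$. By~\eqref{eq_compatible} with $k=0$, this implies $y_j(i)=\ast$. If $i\prec j\prec k$ then $y_j(k)\neq y_j(i)$, so $y_i(k)=y_i(j)$, and in particular $i\prec k$. If $i\prec k$ and $j\prec k$ with $i\neq j$, then~\eqref{eq_compatible} gives $i\prec j$ or $j\prec i$. So $\prec$ is the ancestor relation of a forest $f$, and $y=\iota_f(x)$ with $x_j=y_{p(j)}(j)$. Applied to $\iota_f(x)$ with $x$ reduced, this procedure returns $(f,x)$.
\end{proof}

\subsection{Cactus products}\label{sec_products}
For pointed simplicial sets we define $\M\bY$ degreewise. For pointed CW~complexes we give it the subspace topology from the compactly generated product. Geometric realisation preserves finite limits and unions, so it commutes with $\M$. Pointed maps and homotopies can be applied to each coordinate, so $\M$ preserves pointed homotopy equivalences.

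We check that $\M\bY$ is the space of~\cite{Griffin}. A labelled forest $(f,x)$ defines a quotient of $\coprod_iY_i$, its \emph{cactus product}: glue the basepoint of $Y_j$ to $x_j$ for each non-root $j$, and glue the basepoints of the roots together. Griffin's space is the quotient of the space of labelled forests with a single root, in which two are identified when they define the same quotient of $\coprod_iY_i$.

Suppose that a child $j$ of $i\in[n]$ has label $\ast$. Reattach $j$ to $p(i)$, giving it the label $x_i$ if $p(i)\neq0$. This changes neither the cactus product nor $\iota_f(x)$. Such moves turn any labelled forest into a reduced one, and their inverses turn it into one with a single root. A reduced labelled forest is determined by its cactus product, since $x_j$ is the only non-basepoint glued to the basepoint of $Y_j$, and there is no such point when $j$ is a root. By Lemma~\ref{lem_normal} the maps $\iota_f$ therefore induce a bijection from Griffin's space to $\M\bY$. It is a homeomorphism because the $\iota_f$ are finitely many closed embeddings.

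\subsection{Cacti as automorphisms}
Now take the pointed sets to be the groups $G_i$, based at $1$. Then $\M\bG$ is a subset of the group $P=\prod_iG_i^{n-1}$. Two cacti are \emph{compatible} if each row of one is compatible with each row of the other, and a set of pairwise compatible cacti is \emph{coherent}. Equivalently, a subset of $P$ is coherent if for each $i,j,k$ as in~\eqref{eq_compatible} one of the equations
\begin{equation}\label{eq_coherent}
y_i(k)=y_i(j),\qquad y_j(k)=y_j(i)
\end{equation}
holds for all of its members $y$. It follows that a coherent set generates a coherent subgroup.

Write $g^h=h^{-1}gh$. For a row $r$ at $i$, let $\alpha_r\in\FR(G)$ fix $G_i$ and send $g\in G_k$ to $g^{r(k)}$ for $k\neq i$. Rows at the same index satisfy $\alpha_r\alpha_s=\alpha_{rs}$.

\begin{lemma}\label{lem_alpha}
If $r$ and $s$ are compatible rows at different indices, then $\alpha_r$ and $\alpha_s$ commute. The map
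\[
\alpha\colon\M\bG\to\Gamma,\qquad y\mapsto\alpha_y=\alpha_{y_1}\cdots\alpha_{y_n}
\]
is injective, and is a homomorphism on each coherent subgroup.
\end{lemma}
\begin{proof}
Let $r$ be at $i$ and $s$ at $j$. By~\eqref{eq_compatible} with $k=0$ we may assume that $s(i)=1$. Then $\alpha_s$ fixes $G_i$ and $G_j$ pointwise, so the two composites agree on these factors. On any other factor $G_k$, the composite $\alpha_s\alpha_r$ conjugates by $s(k)r(k)$, and $\alpha_r\alpha_s$ conjugates by $r(k)r(j)^{-1}s(k)r(j)$. These elements are equal because $s(k)=1$ or $r(k)=r(j)$. This proves the first claim, from which $\alpha_y\alpha_z=\alpha_{yz}$ follows for compatible cacti.

Define $\theta\colon\Gamma\to P$ by $\theta(\varphi)_i(k)=\pi_i(w_k)^{-1}$. This is a homomorphism, since we may take $w_k(\varphi\psi)=\varphi(w_k(\psi))\,w_k(\varphi)$ and since $\pi_i\varphi=\pi_i$. It satisfies $\theta(\alpha_y)=y$, so $\alpha$ is injective.
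\end{proof}

\section{Itineraries and cuts}\label{sec_cuts}

\subsection{The norm}
Let $\varphi\in\Gamma$. For each ordered pair of distinct $a,b\in I$, the normal form in a free product gives a unique expression
\begin{equation}\label{eq_word}
w_a^{-1}w_b=g_0g_1\cdots g_mg_{m+1},\qquad g_l\in G_{t_l},
\end{equation}
in which $t_0=a$, $t_{m+1}=b$, consecutive $t_l$ are distinct, and $g_1,\dots,g_m$ are non-trivial. We call $g_1,\dots,g_m$ the \emph{letters} and $(t_0,\dots,t_{m+1})$ the \emph{itinerary} from $a$ to $b$. Both depend only on $\varphi$, $a$ and $b$. The itinerary lists the types of the cosets along the geodesic $[v_a,v_b]$ in $T$.

Let $N_i(\varphi)$ be the number of letters lying in $G_i$, summed over all pairs $(a,b)$. The \emph{norm} of $\varphi$ is $N(\varphi)=\sum_iN_i(\varphi)$.

Fix $i\in[n]$. An \emph{$i$-turn} is an occurrence in an itinerary of two terms $c,d\neq i$ which are either consecutive or separated only by a term $i$. We record it as $(c,g,d)$, where the \emph{label} $g\in G_i$ is $1$ in the first case and the intervening letter in the second. For a function $r\colon I-\{i\}\to G_i$ put
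\[
\nu_i(r)=\#\{\text{$i$-turns $(c,g,d)$ of $\varphi$}\mid r(c)g\neq r(d)\}.
\]
Thus $\nu_i(1)=N_i(\varphi)$.

\begin{lemma}\label{lem_norm}
For every cactus $y\in\M\bG$ we have $N(\alpha_y\varphi)=\sum_i\nu_i(y_i)$.
\end{lemma}
\begin{proof}
Let $r$ be a row at $i$, and set $r(i)=1$. In passing from $\varphi$ to $\alpha_r\varphi$ we may replace $w_a$ by $\alpha_r(w_a)r(a)^{-1}$, which turns~\eqref{eq_word} into
\[
g_0\cdot r(t_0)r(t_1)^{-1}\cdot g_1\cdots g_m\cdot r(t_m)r(t_{m+1})^{-1}\cdot g_{m+1}.
\]
So the label of each $i$-turn $(c,g,d)$ becomes $r(c)gr(d)^{-1}$. The only other change is to $g_0$ if $a=i$, or to $g_{m+1}$ if $b=i$. When $c=d$ the old label is non-trivial, and hence so is the new one. Omitting trivial labels therefore leaves an expression of the form~\eqref{eq_word}, with no further cancellation. This shows that
\[
N_i(\alpha_r\varphi)=\nu_i(r),\qquad N_j(\alpha_r\varphi)=N_j(\varphi)\quad\text{for }j\neq i,
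\]
for every $\varphi\in\Gamma$. Since the $\alpha_{y_j}$ commute, we may apply $\alpha_{y_i}$ first, and we obtain $N_i(\alpha_y\varphi)=N_i(\alpha_{y_i}\varphi)=\nu_i(y_i)$.
\end{proof}

\subsection{The cut vertex}
The \emph{Whitehead graph} $W(\varphi)$ has vertex set $I$, two vertices being adjacent if they are consecutive in some itinerary of $\varphi$. A \emph{cut} is a partition $I=A\sqcup\{i\}\sqcup B$, with $0\in A$ and $B\neq\emptyset$, such that no edge joins $A$ to $B$. We call $A$ and $B$ its \emph{sides}.

\begin{example}
Let $n=3$ and let $\varphi$ conjugate $G_2$ by a non-trivial element of $G_1$. Up to reversal, the itineraries with more than two terms are $(0,1,2)$ and $(3,1,2)$. There is a cut with $A=\{0,3\}$, $i=1$ and $B=\{2\}$.
\end{example}

\begin{lemma}\label{lem_cut}
Every $\varphi\in\Gamma-\{1\}$ lies in $\FR(G)$, and $W(\varphi)$ has a cut.
\end{lemma}
\begin{proof}
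We first show that $v_i\in[o,v_j]$ for some distinct $i,j\in[n]$. If not, the sets $U_i=\{x\in T\mid v_i\in[o,x]\}$ are disjoint, and none contains $o$. A non-trivial element of $\varphi(G_i)$ fixes $v_i$ and moves every edge at $v_i$, so it maps $T-U_i$ into $U_i$. The groups $\varphi(G_i)$ generate $G$, so by ping-pong $go\in\bigcup_iU_i$ for all $g\neq1$. But for $g\in G_j-\{1\}$ the only coset of non-zero type on $[o,go]$ is $G_j$. Hence $v_j=G_j$ for all $j$. So $\varphi$ preserves every factor, and $\pi\varphi=\pi$ forces $\varphi=1$, a contradiction.

Choose such $i$ and $j$, and let $C$ be the component of $T-\{v_i\}$ containing $v_j$. Put $B=\{b\mid v_b\in C\}$ and $A=I-B-\{i\}$. Some $h\in\varphi(G_i)$ carries $C$ to the component containing $o$. Let $r$ be the row at $i$ equal to $1$ on $A$ and to $\varphi^{-1}(h)^{-1}$ on $B$. The vertices of $\varphi'=\varphi\alpha_r$ are
\[
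v'_a=v_a\quad(a\in A\cup\{i\}),\qquad v'_b=hv_b\quad(b\in B\cup\{i\}).
\]
Each $v'_b$ with $b\in B$ is strictly closer to $o$ than $v_b$ is. By induction on $\sum_ad(o,v_a)$, either $\varphi'=1$ or the lemma holds for $\varphi'$. In both cases $\varphi\in\FR(G)$.

A pair within $A\cup\{i\}$, or within $B\cup\{i\}$, has the same itinerary for $\varphi$ as for $\varphi'$. These pairs account for all edges of $W(\varphi)$, because $[v_a,v_b]$ passes through $v_i$ whenever $a\in A$ and $b\in B$. Hence $W(\varphi)\subseteq W(\varphi')$, and if $\varphi'\neq1$ then a cut of $W(\varphi')$ is a cut of $W(\varphi)$. If $\varphi'=1$ then the itinerary of each of these pairs is the pair itself, so $A\sqcup\{i\}\sqcup B$ is a cut.
\end{proof}

\subsection{Lowering the norm}\label{sec_clean}
Fix $\varphi\neq1$ and a cut $A\sqcup\{i\}\sqcup B$ of $W(\varphi)$. For a row $r$ at $j\neq i$ put
\[
\supp r=\{k\in I-\{j\}\mid r(k)\neq r(i)\}.
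\]
Call $r$ \emph{clean} if $\supp r$ lies in the side containing $j$, and \emph{dirty} otherwise. All rows at $i$ count as clean.

A dirty row $r$ at $j$ is cleaned as follows. Let $F$ be the side not containing $j$, and set
\[
\bar r(k)=\begin{cases}r(i)&\text{if }k\in F,\\ r(k)&\text{otherwise,}\end{cases}\qquad\quad r'=\bar r(0)^{-1}\bar r.
\]
Then $r'$ is a clean row. Left multiplication by a constant affects neither $\nu_j$ nor~\eqref{eq_compatible}, so we may calculate with $\bar r$ in place of $r'$.

\begin{lemma}\label{lem_lower}
\textup{(a)} There is a row $u$ at $i$ which is compatible with every clean row and has $\nu_i(u)<\nu_i(1)$.

\textup{(b)} If $r$ is a dirty row at $j$, then $\nu_j(r')<\nu_j(r)$.
\end{lemma}
\begin{proof}
(a) An itinerary from $A$ to $B$ contains an $i$-turn $(c,g,d)$ with $c\in A$ and $d\in B$. Let $u$ be $1$ on $A$ and $g$ on $B$. A turn within one side contributes equally to $\nu_i(u)$ and $\nu_i(1)$. Every turn between the sides has a non-trivial label, by the definition of a cut, and so contributes to $\nu_i(1)$. The chosen turn does not contribute to $\nu_i(u)$, which gives the inequality. If $r$ is a clean row at $j\neq i$, then $u(k)=u(j)$ for $k$ on the side of $j$, and $r(k)=r(i)$ for $k$ on the other side. So $r$ is compatible with $u$.

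(b) All neighbours of $F$ in $W(\varphi)$ lie in $F\cup\{i\}$, which does not contain $j$. So a $j$-turn with an end in $F$ has label $1$ and has both ends in $F\cup\{i\}$. No such turn contributes to $\nu_j(\bar r)$, and the other turns contribute equally to $\nu_j(\bar r)$ and $\nu_j(r)$. Now choose $k\in F$ with $r(k)\neq r(i)$. The itinerary from $k$ to $i$ stays in $F$ until it first reaches $i$, so it has consecutive terms $c\in F$ and $d\in F\cup\{i\}$ with $r(c)\neq r(d)$. This turn contributes to $\nu_j(r)$.
\end{proof}

\section{Asphericity}\label{sec_aspherical}

\subsection{A complex of cosets}
Let $K$ be the simplicial complex with vertex set $\Gamma$ whose simplices are the non-empty finite subsets of the cosets $\alpha(H)\varphi$, for $H$ a coherent subgroup and $\varphi\in\Gamma$. Complexes of this type were studied in~\cite{AH} and applied to $\M\bY$ in~\cite{Griffin}. By Lemma~\ref{lem_alpha}, the map $y\mapsto\alpha_y\varphi$ identifies the link of $\varphi$ with the complex of finite sets of pairwise compatible cacti other than $1$.

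\begin{theorem}\label{thm_K}
The complex $K$ is contractible.
\end{theorem}
\begin{proof}
Well-order $\Gamma$ so that elements of smaller norm come first, breaking ties arbitrarily. For $\varphi\neq1$ let $L$ be the subcomplex of the link of $\varphi$ spanned by the earlier vertices. We will show that $L$ is contractible. It follows that $1$ is the first vertex, and that $K$ is built from it by attaching cones along contractible subcomplexes. The theorem then follows by transfinite induction.

Regard the vertices of $L$ as cacti. Fix a cut of $W(\varphi)$, and use the notation of Section~\ref{sec_clean}. Complete the row $u$ to a cactus by adding constant rows. By Lemmas~\ref{lem_norm} and~\ref{lem_lower}(a), this cactus $u$ is a vertex of $L$. It suffices to show that for each finite set $S$ of vertices, the inclusion of the full subcomplex $L_S$ in $L$ is null-homotopic. We use induction on the total number of dirty rows in the members of $S$. If there are none, then $L_S$ lies in the star of $u$.

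Otherwise choose among these dirty rows one whose support has the fewest elements, say $r=y_j$ with $y\in S$.

\smallskip
\noindent\emph{Claim. If a row $s$ of a member of $S$ is compatible with $r$, then it is compatible with~$r'$.}
\smallskip

We may assume that $s$ is at $k\neq j$. Let $l\in I-\{j,k\}$ satisfy $s(l)\neq s(j)$, so that $r(l)=r(k)$. We must show that $\bar r(l)=\bar r(k)$. If $r(k)=r(i)$, then both are equal to $r(i)$. If $r(k)\neq r(i)$, then $k\neq i$ and compatibility gives $s(i)=s(j)$. In that case $l\in\supp s$, and compatibility also gives $r(m)=r(k)$ for every $m\in\supp s$. Hence
\[
\supp s\subseteq\supp r-\{k\}\subsetneq\supp r.
\]
By the choice of $r$ the row $s$ is clean, so $l$ and $k$ lie on the same side. The equal values $r(l)$ and $r(k)$ are then both kept or both replaced by $r(i)$. This proves the claim.

Let $y'$ be obtained from $y$ by replacing $r$ with $r'$. By the claim, $y'$ is a cactus, and it is compatible with every member of $S$ that is compatible with $y$, including $y$ itself. By Lemmas~\ref{lem_norm} and~\ref{lem_lower}(b),
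\[
N(\alpha_{y'}\varphi)<N(\alpha_y\varphi)\leq N(\varphi),
\]
so $y'$ is a vertex of $L$. Thus $\sigma\cup\{y'\}$ is a simplex of $L$ for every simplex $\sigma$ of $L_S$ containing $y$. Sliding $y$ to $y'$ homotopes the inclusion of $L_S$ to a map into $L_{S'}$, where $S'=(S-\{y\})\cup\{y'\}$. This set has fewer dirty rows, which completes the induction.
\end{proof}

\subsection{The universal cover}
Write $M=\M(BG_1,\dots,BG_n)$. An $m$-simplex of $M$ is a cactus with entries in the sets $G_i^m$. By~\eqref{eq_coherent} this is the same as a sequence $(y^1,\dots,y^m)$ in $P$ whose terms form a coherent set. So $M$ is a simplicial subset of the nerve $BP$.

\begin{proof}[Proof of Theorem~\ref{thm_A}]
Suppose first that the groups $G_i=\pi_1Y_i$ are non-trivial. Let $E$ be the simplicial set of all sequences $(\varphi_0,\dots,\varphi_m)$ whose terms span a simplex of $K$. Under the linear map $|E|\to|K|$, the preimage of a closed simplex is the realised nerve of the groupoid with exactly one arrow between any two of its vertices. These preimages are contractible, so the map is a homotopy equivalence, and $E$ is contractible by Theorem~\ref{thm_K}.

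The group $\Gamma=\FR(G)$ acts freely on $E$ by right multiplication. By Lemma~\ref{lem_alpha} the equations
\begin{equation}\label{eq_quotient}
\varphi_{l-1}\varphi_l^{-1}=\alpha_{y^l}\qquad(l=1,\dots,m)
\end{equation}
define an isomorphism of simplicial sets $E/\Gamma\cong M$. So $|M|$ is a classifying space for $\FR(G)$. Each $Y_i$ is pointed homotopy equivalent to $|BG_i|$, and therefore $\M\bY\simeq|M|$ by Section~\ref{sec_products}.

In general $Y_i$ is a pointed retract of $Y_i\times S^1$. So $\M\bY$ is a retract of a space which we have just shown to be aspherical, and is itself aspherical.
\end{proof}

\section{Homology and cohomology}\label{sec_homology}

\subsection{Splitting the chains}
The group $Q$ acts on $M$. If $q\in Q$ carries each $G_i$ to $G_{\sigma i}$, and $\sigma0=0$, the action is given by $(qy)_{\sigma i}(\sigma k)=q(y_i(k))$. It also acts on $\bigoplus_f\rC(f)$, with the usual signs when tensor factors are permuted. This sum is over all rooted forests on $[n]$, and the forest without edges contributes $R$.

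\begin{proposition}\label{prop_split}
There is a $Q$-equivariant chain map $\bigoplus_f\rC(f)\to C_\ast(M,R)$ which is a homotopy equivalence of complexes of $R$-modules.
\end{proposition}
\begin{proof}
For a pointed set $Y$, let $\widehat R[Y]$ be the submodule of the free module $R[Y]$ with basis $\{x-\ast\mid x\neq\ast\}$. For pointed sets $\bY$, the linear extensions of the maps $\iota_f$ restrict to a map
\begin{equation}\label{eq_split}
\bigoplus_f\ \bigotimes_{j\,:\,p(j)\neq0}\widehat R[Y_{p(j)}]\longrightarrow R[\M\bY].
\end{equation}
The source has a basis of elements $\bigotimes_j(x_j-\ast)$, one for each reduced labelled forest $(f,x)$. Such an element is sent to $\iota_f(x)$ plus a combination of cacti with fewer non-basepoint entries. By Lemma~\ref{lem_normal} the map is unitriangular, so it is an isomorphism. It is natural in $\bY$ and commutes with permutations of the indices.

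Applying~\eqref{eq_split} to $(BG_1,\dots,BG_n)$ in each degree gives a $Q$-equivariant isomorphism of simplicial modules. Pass to chain complexes and precompose with the Eilenberg-Zilber shuffle maps. These are natural, associative and symmetric chain homotopy equivalences, so the composite has the required properties.
\end{proof}

\subsection{The Fouxe-Rabinovitch group}
The two remaining deductions follow~\cite{Griffin}.

\begin{proof}[Proof of Theorem~\ref{thm_B}]
The Pr\"ufer code~\cite[Section~5.3]{Stanley} is a bijection from rooted forests on $[n]$ to words of length $n-1$ in the alphabet $I$, under which each $i\in[n]$ occurs $\out(i)$ times. Hence
\[
\bigoplus_f\rC(f)\cong\Bigl(R\oplus\bigoplus_{i=1}^n\rC(BG_i,R)\Bigr)^{\otimes(n-1)}=C_\ast\Bigl(\bigvee_{i=1}^nBG_i,R\Bigr)^{\otimes(n-1)}.
\]
By Proposition~\ref{prop_split} and Theorem~\ref{thm_A}, the left side is homotopy equivalent to the chain complex of a classifying space for $\FR(G)$. The wedge is a classifying space for $G$, so the right side is homotopy equivalent to the chain complex of a classifying space for $G^{n-1}$. Now take the homology of these complexes and of their duals.
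\end{proof}

\subsection{The symmetric automorphism group}

\begin{proof}[Proof of Theorem~\ref{thm_C}]
By Section~\ref{sec_prelim} and Lemma~\ref{lem_cut} we have $\SAut(G)=\Gamma\rtimes Q$, and this group is $\Aut(G)$ under the stated hypothesis. Since $q\alpha_yq^{-1}=\alpha_{qy}$, the formula
\[
(\gamma q)\cdot\varphi=q\varphi q^{-1}\gamma^{-1}
\]
defines an action of $\Gamma\rtimes Q$ on $E$. By~\eqref{eq_quotient} it induces the given action of $Q$ on $M$. Let $EQ$ be a contractible free $Q$-complex. Then $\Gamma\rtimes Q$ acts freely on the contractible complex $|E|\times EQ$, with quotient $|M|\times_QEQ$. Using Proposition~\ref{prop_split} we obtain
\[
H_\ast(\SAut(G),R)\cong H_\ast\bigl(Q,C_\ast(M,R)\bigr)\cong H_\ast\Bigl(Q,\bigoplus_f\rC(f)\Bigr).
\]
The group $Q$ permutes the summands, and the stabiliser of the one indexed by $f$ is $\bAut(\bG)\rtimes\Aut(f)$. Shapiro's lemma now gives the formula, whose first term comes from the forest without edges. There are only finitely many summands, so the same argument applied to the dual complexes computes the cohomology.
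\end{proof}

\begin{remark}
In~\cite{Griffin} the coefficients for cohomology are written as a tensor product of reduced cochain complexes. The natural equivariant map from that tensor product to $\Hom_R(\rC(f),R)$ is a quasi-isomorphism when all the groups $H_k(G_i,\ZZ)$ are finitely generated. For general factors the dual complex should be used, as always in the K\"unneth theorem for cohomology.
\end{remark}

\end{document}
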